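# A short proof of the bilinear decomposition for products of Hardy and Lipschitz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\frac n{n+1}<p<1$ and $\alpha=n(\frac1p-1)$. A theorem of Cao, Ky and Yang splits the product of $f\in H^p(\mathbb R^n)$ and an $\alpha$-Lipschitz function $g$ bilinearly into an integrable function and an element of a weighted Hardy space. The weight can be dropped when $g$ is bounded. We prove this directly from the definition of the grand maximal function, using Taylor's formula, the Leibniz rule and geometric series. The proof also gives pointwise bounds and a scale-invariant form of the weighted estimate.

## 1. Introduction

### Definitions

Throughout, $\frac n{n+1}<p<1$ and $\alpha=n(\frac1p-1)\in(0,1)$. Thus
$$\alpha-\frac np=-n,\qquad \alpha p=n(1-p)<n .$$

We use the definitions of [6]. Fix an integer $m\ge1$ and put
$$N=m+1,\qquad L=(m+2)(n+1),\qquad \omega_{x,t}(y)=t^{-n}\Big(1+\frac{|y-x|}{t}\Big)^{-L}.$$
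Note that $L\ge n+N$. Let $\mathcal B(x,t)$ be the set of Schwartz functions $\phi$ such that
$$|\partial^\beta\phi|\le t^{-|\beta|}\,\omega_{x,t}\qquad\text{for all }|\beta|\le N .$$
These are exactly the functions $\varphi_t(x-\cdot)$ with $\varphi$ in the class $\mathcal S_m$ of [6]. The grand maximal function of $f\in\mathcal S'$ is
$$f^*(z)=\sup\big\{|\langle f,\phi\rangle| :\ \phi\in\mathcal B(x,t),\ |x-z|<t\big\}.$$
For a weight $v$, the space $H^p_v$ is defined by the quasi-norm $\|f\|_{H^p_v}=(\int (f^*)^p\,v)^{1/p}$. The case $v=1$ is $H^p$.

Let $[g]_\alpha=\sup_{x\ne y}|g(x)-g(y)|/|x-y|^\alpha$. The space $\dot\Lambda_\alpha$ consists of the functions with $[g]_\alpha<\infty$, and $\Lambda_\alpha$ of those with $\|g\|_{\Lambda_\alpha}=[g]_\alpha+\|g\|_\infty<\infty$.

The product is defined through the classical duality theorem [11, Chapter III], which we recall in the form needed. The space $\mathcal D$ of bounded, compactly supported functions of mean zero is dense in $H^p$. For each $h\in\dot\Lambda_\alpha$, the functional $f\mapsto\int fh$ on $\mathcal D$ extends to a continuous linear functional $\ell_h$ on $H^p$. If $g\in\dot\Lambda_\alpha$ and $\phi\in\mathcal S$, then $g\phi\in\dot\Lambda_\alpha$. Following [4, 2, 6], one sets
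$$\langle f\times g,\phi\rangle=\ell_{g\phi}(f),\qquad f\in H^p .$$

We write $A\lesssim B$ for $A\le CB$. Constants $C$ depend only on $n,p,m$ and on auxiliary functions fixed once and for all.

### The theorem

**Theorem.** *Let $w(x)=(1+|x|)^{-n(1-p)}$.*

*(i) There are bilinear operators $S,T$ on $H^p\times\dot\Lambda_\alpha$ such that $f\times g=S(f,g)+T(f,g)$ and*
$$\|S(f,g)\|_{L^1}\lesssim[g]_\alpha\|f\|_{H^p},\qquad \|T(f,g)\|_{H^p_w}\lesssim\big([g]_\alpha+|g(0)|\big)\|f\|_{H^p}.$$

*(ii) There are bilinear operators $S,T$ on $H^p\times\Lambda_\alpha$ such that $f\times g=S(f,g)+T(f,g)$ and*
$$\|S(f,g)\|_{L^1}+\|T(f,g)\|_{H^p}\lesssim\|g\|_{\Lambda_\alpha}\|f\|_{H^p}.$$

This is the main theorem of Cao, Ky and Yang [6, Theorem 3.8]. The norm $[g]_\alpha+|g(0)|$ is the one used in their proof. The example $g\equiv1$ shows that the term $|g(0)|$ cannot be omitted.

### Previous work

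Bonami, Iwaniec, Jones and Zinsmeister [4] introduced such products for $H^1\times\mathrm{BMO}$. Bonami, Grellier and Ky [3] found a bilinear decomposition in that case by means of wavelets. For $p<1$, Bonami and Feuto [2] obtained decompositions that are not bilinear, with a smaller weight in (i).

The proof in [6] splits the product into four wavelet paraproducts. It uses the wavelet characterizations of $H^p$ and $\dot\Lambda_\alpha$, an atomic decomposition adapted to the wavelets, Dobyinsky's $L^2\times L^2\to H^1$ theorem, bilinear Calderón–Zygmund theory, and a $T1$ theorem on $H^p$.

Bonami, Cao, Ky, Liu, Yang and Yuan [1] later treated all $0<p<1$, with $T$ taking values in a Musielak–Orlicz space $H^{\Phi_p}$. In our range of $p$, this space equals $H^1+H^p_w$ by [7]. It is strictly larger than $H^p_w$ (see Remark 1). The inhomogeneous case for all $0<p<1$ is in [16]. The wavelet method has also been carried to spaces of homogeneous type [15] and to Orlicz–Hardy spaces [9, 17]. Bakas, Xu, Zhai and Zhang [18] take a different route, through martingale paraproducts and dyadic Hardy spaces.

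### What is new

The new contribution is the proof, which is contained in Sections 2 and 3. The earlier bilinear constructions known to me expand both factors. Here $f$ is not decomposed at all. We write $g=c+\sum_r b_r$, where $c$ is a constant and $b_r$ is smooth at the dyadic scale $r$. With $P_r$ a mollifier at scale $r$, we set
$$S(f,g)=\sum_r P_r(b_rf),\qquad T(f,g)=cf+\sum_r\big(b_rf-P_r(b_rf)\big).\tag{1}$$
Each term is estimated pointwise by $f^*$, and the estimates are added. No orthogonality between scales is needed, and no wavelets, atoms, square functions, singular integrals or Fourier transforms appear. The only result quoted is the duality theorem, which the statement already presupposes. It is used only to identify $S+T$ with $f\times g$, and enters none of the estimates.

The proof gives more than the theorem states:

- In both cases $S(f,g)$ is dominated pointwise by a multiple of $(f^*)^p$; see (9).
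- In (ii), $T(f,g)^*\lesssim\|g\|_{\Lambda_\alpha}f^*$ pointwise; see (10).
- In (i), $T(f,g)-g(0)f$ lies in the Hardy space with the larger, homogeneous weight $|x|^{-n(1-p)}$; see (11).

The ingredients have classical sources. The transpose of $S(\cdot,g)$ is a variant of the paraproduct of Coifman–Meyer and Bony [8, 5]. Absorbing a smooth factor into a test function goes back to Fefferman and Stein [10], and Lemma 1(b) is a pointwise form of facts from Goldberg's theory of local Hardy spaces [12]. Step 1 below is Hedberg's splitting argument [13], which here takes the place of the embedding $H^p\subset\dot B^{-\alpha}_{1,1}$ of [14].

## 2. Two lemmas

Fix an even $\eta\in C_c^\infty(B(0,1))$ with $\int\eta=1$ and $\int y^\beta\eta(y)\,dy=0$ for $1\le|\beta|\le N-1$. For $m=1$, any even $\eta$ of integral one will do. In general, the moments are linearly independent functionals, so one can prescribe them and then take the even part. Put
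$$\eta_r=r^{-n}\eta(\cdot/r),\qquad P_ru=\eta_r*u .$$

For $f\in\mathcal S'$ let
$$F(x,t)=\inf_{B(x,t)}f^* .$$
This is nonincreasing in $t$. Directly from the definitions,
$$|\langle f,\phi\rangle|\le F(x,t)\quad\text{for }\phi\in\mathcal B(x,t),\qquad F(x,t)\le\min\big\{f^*(x),\,Ct^{-n/p}\|f\|_{H^p}\big\}.\tag{2}$$

The value $\omega_{x,t}(y)$ changes by a factor of at most $2^L$ when $x$ or $y$ is moved by at most $t$. In particular, for every $u\in\mathcal S'$,
$$u^*(x)\le2^L\sup\big\{|\langle u,\phi\rangle|:\ t>0,\ \phi\in\mathcal B(x,t)\big\}.\tag{3}$$

**Lemma 1 (one scale).** *Let $r>0$ and $f\in\mathcal S'$. Let $b$ be smooth, with bounded derivatives of all orders, and suppose that $|\partial^\beta b|\le r^{-|\beta|}$ for $|\beta|\le N$. Put $u=bf-P_r(bf)$. Then for every $x$:*

*(a) $|P_r(bf)(x)|\lesssim F(x,r)$;*

*(b) $u^*(x)\lesssim f^*(x)$;*

*(c) $u^*(x)\lesssim F(x,r)$ if $b=0$ on $B(x,r)$.*

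*Proof.* By the Leibniz rule,
$$\phi\in\mathcal B(x,t),\ \ t\le r\quad\Longrightarrow\quad b\phi\in C\,\mathcal B(x,t).\tag{4}$$
We have $P_r(bf)(x)=\langle f,\,b\,\eta_r(x-\cdot)\rangle$ and $\eta_r(x-\cdot)\in C\,\mathcal B(x,r)$. So (a) follows from (4) and (2).

For (b) and (c), let $\phi\in\mathcal B(x,t)$. By (3) it suffices to estimate
$$\langle u,\phi\rangle=\langle f,\;b\,(\phi-P_r\phi)\rangle .$$

*Case $t\ge r$.* For $|\gamma|\le N$,
$$|\partial^\gamma(\phi-P_r\phi)(y)|\lesssim r^{N-|\gamma|}\max_{|\beta|=N}\ \sup_{B(y,r)}|\partial^\beta\phi|\lesssim r^{N-|\gamma|}\,t^{-N}\omega_{x,t}(y).$$
The first inequality is immediate if $|\gamma|=N$. Otherwise, expand $\partial^\gamma\phi$ at $y$ to degree $N-|\gamma|-1$ by Taylor's formula and use the moment conditions on $\eta$. The Leibniz rule now gives, for $|\beta|\le N$,
$$\big|\partial^\beta\big(b\,(\phi-P_r\phi)\big)\big|\lesssim r^{N-|\beta|}\,t^{-N}\omega_{x,t}\le t^{-|\beta|}\omega_{x,t}.$$
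Hence $|\langle u,\phi\rangle|\lesssim F(x,t)\le F(x,r)$, which suffices for both (b) and (c).

*Case $t<r$.* Outside $B(x,r)$, the function $\phi$ satisfies the bounds of a test function at scale $r$. Indeed, since $L\ge n+N$, for $|y-x|\ge r$ and $|\beta|\le N$ we have
$$|\partial^\beta\phi(y)|\le\frac{t^{L-n-|\beta|}}{|y-x|^{L}}\le\frac{r^{L-n-|\beta|}}{|y-x|^{L}}\le2^L\,r^{-|\beta|}\omega_{x,r}(y).\tag{5}$$
Averaging (5) against $\eta_r$ gives $|\partial^\beta P_r\phi|\lesssim r^{-|\beta|}\omega_{x,r}$ outside $B(x,2r)$. The same bound holds inside $B(x,2r)$, because
$$|\partial^\beta P_r\phi|\le\|\partial^\beta\eta_r\|_\infty\|\phi\|_{L^1}\lesssim r^{-n-|\beta|}.$$
Thus $P_r\phi\in C\,\mathcal B(x,r)$. By (4) and (2),
$$|\langle f,bP_r\phi\rangle|\lesssim F(x,r),\qquad |\langle f,b\phi\rangle|\lesssim F(x,t)\le f^*(x).$$
This proves (b). If $b=0$ on $B(x,r)$, then (5) and the Leibniz rule give $b\phi\in C\,\mathcal B(x,r)$. The second bound then improves to $|\langle f,b\phi\rangle|\lesssim F(x,r)$, which proves (c). ∎

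From now on $r$ runs over the dyadic numbers $2^j$, $j\in\mathbb Z$. To treat both parts of the theorem together, put
$$c=g(0),\ \ K=[g]_\alpha\quad\text{in case (i)};\qquad c=0,\ \ K=\|g\|_{\Lambda_\alpha}\quad\text{in case (ii)}.$$

**Lemma 2 (splitting $g$).** *There are smooth functions $b_r$, depending linearly on $g$, such that $g=c+\sum_rb_r$ locally uniformly and*
$$|\partial^\beta b_r|\le C_\beta\,K\,r^{\alpha-|\beta|}\qquad\text{for all }\beta .$$
*In case (i), $b_r=0$ on $B(0,2r)$. In case (ii), $b_r=0$ for $r>1$.*

*Proof.* Let $h=g-c$. Fix a smooth function $\theta$ that is $0$ on $B(0,2)$ and $1$ outside $B(0,3)$. Define
$$h_r=\theta(\cdot/r)\,P_rh\quad\text{in case (i)},\qquad h_r=\begin{cases}P_rh,&r\le1,\\0,&r>1\end{cases}\quad\text{in case (ii)}.$$
We claim that
$$|h_r-h|\lesssim Kr^\alpha,\qquad|\partial^\beta h_r|\le C_\beta Kr^{\alpha-|\beta|}\quad(\beta\neq0).\tag{6}$$
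These bounds hold with $P_rh$ in place of $h_r$, because $\int\eta_r=1$, $\int\partial^\beta\eta_r=0$ for $\beta\ne0$, and $|h(y-z)-h(y)|\le Kr^\alpha$ for $|z|\le r$.

In case (i), $h_r$ differs from $P_rh$ only where $|y|\le3r$. There $|h|+|P_rh|\lesssim Kr^\alpha$ because $h(0)=0$, so (6) follows from the Leibniz rule. In case (ii) with $r>1$, (6) holds because $|h|\le K\le Kr^\alpha$.

Put $b_r=h_r-h_{2r}$. The derivative bounds follow from (6), and the vanishing properties are clear. The sum telescopes to $h$: we have $h_r\to h$ uniformly as $r\to0$, and $h_r$ vanishes on any given ball once $r$ is large. ∎

## 3. Proof of the theorem

Let $f\in H^p$, and let
$$S_r=P_r(b_rf),\qquad T_r=b_rf-P_r(b_rf)$$
be the terms in (1). Lemmas 1 and 2 give
$$|S_r(x)|\lesssim Kr^\alpha F(x,r),\qquad T_r^*(x)\lesssim Kr^\alpha f^*(x).\tag{7}$$
In case (i), $b_r$ vanishes on $B(x,r)$ when $|x|<r/2$, so also
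$$T_r^*(x)\lesssim Kr^\alpha F(x,r)\qquad\text{for }|x|<r/2 .\tag{8}$$

**Step 1: the terms $S_r$.** By (7), (2) and $\alpha-n/p=-n$, for every $\rho>0$,
$$\sum_r|S_r(x)|\lesssim K\sum_{r\le\rho}r^\alpha f^*(x)+K\sum_{r>\rho}r^{-n}\|f\|_{H^p}\lesssim K\big(\rho^\alpha f^*(x)+\rho^{-n}\|f\|_{H^p}\big).$$
Choosing $\rho=(\|f\|_{H^p}/f^*(x))^{p/n}$ gives
$$\sum_r|S_r(x)|\lesssim K\,\|f\|_{H^p}^{1-p}\,f^*(x)^p .\tag{9}$$
If $f^*(x)$ is $0$ or $\infty$, then (9) is trivial. Integrating (9), we see that $S(f,g)=\sum_rS_r$ converges absolutely in $L^1$ and that
$$\|S(f,g)\|_{L^1}\lesssim K\|f\|_{H^p}.$$

**Step 2: the terms $T_r$.** Put $G=\sum_rT_r^*$. In case (ii), (7) gives at once
$$G\lesssim K\sum_{r\le1}r^\alpha f^*\lesssim Kf^* .\tag{10}$$

In case (i), consider the disjoint annuli $A_r=\{r/4\le|z|<r/2\}$. If $|x|<r/2$, then $A_r\subset B(x,r)$, and so $F(x,r)^p\lesssim r^{-n}\int_{A_r}(f^*)^p$. Also $\int_{|x|<r/2}|x|^{-\alpha p}\,dx=Cr^{n-\alpha p}$. Hence (8) yields
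$$\int_{|x|<r/2}T_r^*(x)^p\,\frac{dx}{|x|^{\alpha p}}\lesssim K^p\int_{A_r}(f^*)^p .$$
On the rest of the space, (7) yields
$$\int_{|x|\ge r/2}T_r^*(x)^p\,\frac{dx}{|x|^{\alpha p}}\lesssim K^p\int_{|x|\ge r/2}\Big(\frac r{|x|}\Big)^{\alpha p}f^*(x)^p\,dx .$$
Now sum over $r$. Since $G^p\le\sum_r(T_r^*)^p$ and $\sum_{r\le2|x|}(r/|x|)^{\alpha p}\lesssim1$, we get
$$\int G(x)^p\,\frac{dx}{|x|^{n(1-p)}}\lesssim K^p\|f\|_{H^p}^p .\tag{11}$$

**Step 3: the operator $T$.** By (10) or (11), there is a point $z\in B(0,1)$ with $G(z)\lesssim K\|f\|_{H^p}$. Every $\phi\in\mathcal S$ belongs to $\nu(\phi)\,\mathcal B(0,1)$, where
$$\nu(\phi)=\max_{|\beta|\le N}\ \sup_y\,(1+|y|)^L|\partial^\beta\phi(y)|$$
is a Schwartz seminorm. Therefore
$$\sum_r|\langle T_r,\phi\rangle|\le\nu(\phi)\,G(z)\lesssim\nu(\phi)\,K\|f\|_{H^p}.\tag{12}$$
So the series $T(f,g)=cf+\sum_rT_r$ converges in $\mathcal S'$, and
$$T(f,g)^*\le|c|\,f^*+G .$$
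The required bound for $T$ now follows from (10) in case (ii). In case (i) it follows from (11), because $w(x)\le\min\{1,|x|^{-n(1-p)}\}$. Both $S$ and $T$ are bilinear, since $c$ and the $b_r$ are linear in $g$.

**Step 4: the identity.** Fix $g$ and $\phi\in\mathcal S$. If $f\in\mathcal D$, then $S_r+T_r=b_rf$ and Lemma 2 give
$$\langle S(f,g)+T(f,g),\phi\rangle=c\int f\phi+\sum_r\int b_rf\phi=\int fg\phi=\ell_{g\phi}(f).$$
The left side is a continuous linear functional of $f\in H^p$, by Step 1, (2) and (12). So is the right side, by definition. Since $\mathcal D$ is dense, the two agree on $H^p$. That is, $f\times g=S(f,g)+T(f,g)$ for every $f\in H^p$. ∎

## 4. Two remarks

Neither remark is needed for the proof.

**Remark 1 ($H^1$ is not contained in $H^p_w$).** Take a nonzero $a\in C_c^\infty(\{1<|x|<2\})$ of mean zero, and put
$$u(x)=\sum_{k\ge1}k^{-1/p}\,2^{-kn}a(2^{-k}x).$$
Then $u\in H^1$, because $\sum k^{-1/p}<\infty$. On the other hand, $|u|\lesssim u^*$ and $\int|u|^pw\approx\sum1/k=\infty$. So $u\notin H^p_w$.

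The inclusion $H^1\subset H^p_w$ is used in the proofs of Proposition 3.7 and Theorem 3.8(i) of [6]. As written, that argument therefore gives the larger target $H^1+H^p_w$, which is also the target in [1]. The proof above gives $H^p_w$ itself, as stated in [6].

**Remark 2 (the decay of $w$ is optimal).** Suppose that (i) holds, even without bilinearity, with $w$ replaced by a weight $v$. Then there is a constant $C_v$ such that
$$\int_{B(x_0,1)}v\le C_v\,w(x_0)\qquad\text{for all large }|x_0| .$$

To see this, fix a real $a\in C_c^\infty(B(0,1))$ with $\int a=0$ and $\int a^2=1$. Put
$$R=|x_0|-1,\qquad f=a(\cdot-x_0),\qquad g(x)=\min\{|x|,R\}^\alpha .$$
Then $[g]_\alpha\le1$, $g(0)=0$ and $f\times g=R^\alpha f$. By assumption, $R^\alpha f=s+u$ with $\|s\|_{L^1}+\|u\|_{H^p_v}$ bounded independently of $x_0$. For large $R$,
$$|\langle u,f\rangle|\ge R^\alpha-\|s\|_{L^1}\|a\|_\infty\ge R^\alpha/2 .$$
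Since $f\in C\,\mathcal B(x_0,1)$, this gives $u^*\gtrsim R^\alpha$ on $B(x_0,1)$. Hence $R^{n(1-p)}\int_{B(x_0,1)}v$ is bounded, as claimed.
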